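\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\d{\mathrm d}
\def\S{\mathcal S}
\def\La{\Lambda}
\def\veps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Strong Feller estimates, successful couplings and Harnack inequalities for regime-switching diffusion processes with arbitrary switching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a Krylov--Safonov theory for state-dependent regime-switching diffusion processes which uses neither the continuity nor the size of the switching rates. With $N$ regimes, the transition probabilities from a small ball are H\"older-close in total variation to a kernel of rank $N$, uniformly over all rates. The rank is optimal, and the exponent is necessarily polynomially small in $N$. A finite-rank estimate also holds in an infinite state space under a Lyapunov condition. We further prove a Liouville theorem, a necessary and sufficient condition for successful coupling, and Harnack inequalities that need no upper bound on the rates.
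\end{abstract}

\section{Introduction}

A regime-switching diffusion process (RSDP) describes a continuous motion whose coefficients are selected by a discrete environment, which may in turn react to the motion. Such models are common in finance, population dynamics and control (cf. \cite{YZ}). The process is a pair $(X_t,\La_t)$ in $\R^d\times\S$, where $\S=\{1,\ldots,N\}$ and $N\le\infty$. Its first component solves
\begin{equation}\label{1.1}
\d X_t=b(t,X_t,\La_t)\d t+\sigma(t,X_t,\La_t)\d W_t,
\end{equation}
and its second component jumps to the regime $j$ with intensity
\begin{equation}\label{1.2}
q_{\La_{t-}j}(t,X_t)\one_{\{\La_{t-}\ne j\}}.
\end{equation}
All coefficients are Borel, and each $q_i=\sum_{j\ne i}q_{ij}$ is locally bounded. Local boundedness serves to define the process and enters none of the estimates. In this paper an RSDP is any non-explosive strong Markov family satisfying \eqref{1.1}, \eqref{1.2}, with the usual conditions on the filtration. See \cite{Sh,Zh} for its construction. Irreducibility is not assumed.

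The qualitative regularity of RSDPs is well understood. The strong Feller property was proved for finite $\S$ by Zhu and Yin \cite{ZY} and for infinite $\S$ by Shao \cite{Sh}, and the hypotheses were later weakened in \cite{Zh,XZ,XYZ,KZ}. Harnack inequalities for the associated elliptic systems are due to Chen and Zhao \cite{CZ}, Arapostathis, Ghosh and Marcus \cite{AGM}, and Busca and Sirakov \cite{BS}; see \cite{CCTY} for processes with jumps. Xi and Shao \cite{XS} gave sufficient conditions for an explicit coupling to be successful. In \cite{Sh}, successful couplings and Harnack inequalities for state-dependent switching are singled out as the problems needing further work.

To our knowledge, the existing regularity estimates treat the switching as a lower order perturbation, so that their constants depend on a norm of the rates. Parabolic rescaling by a factor $R$ multiplies the rates by $R^2$. These estimates therefore give no information on fast switching or on large scales, and large scales govern Liouville theorems and coupling. The dependence cannot simply be removed, since no modulus of continuity for the transition probabilities is valid for all rates (Remark \ref{r-rank}).

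Our purpose is to find what remains true for all rates. We show that the loss of regularity is finite-dimensional, and that its dimension is $N$. Let $P_T(z,\cdot)$ be the law of $(X_T,\La_T)$ for the starting point $z$. Let $z$ range over all regimes and a ball of radius $r$, at least $2R^2$ time units before $T$. For uniformly elliptic coefficients with $|b|\le K/R$, we find $N$ starting points $z_k$ and bounded weights $w_k$ such that
\begin{equation}\label{1.3}
\Big\|P_T(z,\cdot)-\sum_{k=1}^Nw_k(z)P_T(z_k,\cdot)\Big\|_{\rm var}\le 4(N+1)^2\Big(\frac rR\Big)^{\alpha},
\end{equation}
where $\alpha>0$ does not depend on the rates in any way. For $N=1$ this is the H\"older estimate of Krylov and Safonov \cite{KS}.

The result can also be read as a statement on the weakly coupled system
\begin{equation}\label{1.4}
\partial_tu_i+\tfrac12\mathrm{tr}\big(\sigma\sigma^*(t,x,i)D^2u_i\big)+b(t,x,i)\cdot\nabla u_i+\sum_{j\ne i}q_{ij}(t,x)(u_j-u_i)=0,\quad i\in\S.
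\end{equation}
For instance, when $b=0$, the entire solutions of small power growth form a space of dimension at most $N$, whatever the coupling. There are two earlier results in this spirit. Blackwell \cite{Bl} and Cohn \cite{Co} showed that the tail $\sigma$-field of a time-inhomogeneous Markov chain with $N$ states has at most $N$ atoms. Colding and Minicozzi \cite{CM} and Li \cite{Li} bounded the dimension of spaces of harmonic sections in terms of the rank of the bundle. Their arguments use $L^2$ norms, whereas the natural norm for \eqref{1.4} is $\max_i|u_i|$.

The paper is arranged as follows. In Section 2 we prove \eqref{1.3} and the Liouville theorem, and we show that $\alpha$ must be polynomially small in $N$. The proof combines Krylov's occupation time estimate with the $\ell$-position of convex geometry \cite{FT}: the minimal Gaussian mean of the supremum norm, on a space of $N+1$ solutions, decreases by a fixed factor at each scale.

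In Section 3 we turn to an infinite state space. Under a Lyapunov condition we obtain a global finite-rank estimate, with a polynomial rate for small drifts and an exponential rate for confining drifts.

In Section 4 we extend the theorem of Blackwell and Cohn to RSDPs and characterize the existence of successful couplings. We also give an explicit criterion, with a rate of coupling, which is valid for any $N\le\infty$.

In Section 5 we prove a scale-invariant parabolic Harnack inequality which uses only a lower bound on the rates, and a Harnack inequality with power in an infinite state space.

\section{Strong Feller estimates for arbitrary switching rates}

In this section we prove \eqref{1.3}. We begin with notation which is used for all $N\le\infty$. Put $Z_t=(t,X_t,\La_t)$. For $z=(t,x,i)$, let $\p_z$ be the law of the process started from $(x,i)$ at time $t$, and let $P_Tf(z)=\E_zf(X_T,\La_T)$. We write $\|\nu\|_{\rm var}=\sup_{|f|\le1}|\nu(f)|$. Set
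\[
C_r(s,y)=[s,s+2r^2]\times\bar B_r(y),\qquad D_r(s,y)=[s+\tfrac32r^2,s+2r^2]\times\bar B_r(y),
\]
and omit $(s,y)$ when it is fixed. Let $m_r$ be the normalized Lebesgue measure on $D_r$. Let $\tau_r$ be the first time $v$ at which $v=s+2r^2$ or $|X_v-y|=r$. Our basic assumption on a cylinder $C_R$, with a constant $K\ge1$, is
\begin{itemize}
\item[(E)] $K^{-1}I\le\sigma\sigma^*\le KI$ and $|b|\le K/R$ on $C_R\times\S$.
\end{itemize}
It is inherited by every cylinder contained in $C_R$.

A bounded Borel function $w$ on $C_R\times\S$ is \emph{subharmonic} if $w(z)\le\E_zw(Z_\tau)$ for all $z=(t,x,i)\in C_R\times\S$ and all stopping times $t\le\tau\le\tau_R$. It is \emph{harmonic} if equality holds. Bounded classical solutions of \eqref{1.4} are harmonic by It\^o's formula. For bounded $f$ and $T\ge s+2R^2$, the function $P_Tf$ is harmonic by the strong Markov property.

\begin{thm}\label{t-main}
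Let $N<\infty$, assume (E) on $C_R$, and let $0<r\le R$. There are $c>0$ and $\gamma\ge1$, depending only on $d$ and $K$, such that the following assertions hold with $\alpha=c\,(N\log(N+1))^{-\gamma}$.
\begin{itemize}
\item[$1^\circ$] Every $(N+1)$-dimensional space of harmonic functions on $C_R\times\S$ contains a function $u\ne0$ with
\[
\sup_{C_r\times\S}|u|\le2(r/R)^\alpha\sup_{C_R\times\S}|u|.
\]
\item[$2^\circ$] There exist $z_1,\ldots,z_N\in C_r\times\S$ and functions $w_k:C_r\times\S\to[-2,2]$ such that \eqref{1.3} holds for all $z\in C_r\times\S$ and $T\ge s+2R^2$.
\end{itemize}
\end{thm}

The proof rests on three lemmas. The first is a known estimate which originates in \cite{KS}. See \cite[Section 3]{K2}, and \cite{K1} for its analytic form.

\begin{lem}[Krylov]\label{l-kry}
There are $c_0\in(0,1)$ and $\gamma\ge1$, depending only on $d$ and $K$, with the following property. Let $X$ be an It\^o process started from $(t,x)\in C_{r/2}$, whose progressively measurable coefficients satisfy $K^{-1}I\le\sigma\sigma^*\le KI$ and $|b|\le K/r$ until $\tau_r$. Then for every Borel set $A\subset D_r$,
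\begin{equation}\label{kry}
\frac2{r^2}\,\E\int_t^{\tau_r}\one_A(v,X_v)\d v\ge c_0\,m_r(A)^\gamma.
\end{equation}
\end{lem}

Under (E), the first component of an RSDP is such a process, whatever the rates. Integration over level sets and Jensen's inequality show that \eqref{kry} remains true when $\one_A$ is replaced by a Borel function $0\le f\le1$ vanishing off $D_r$, and $m_r(A)$ by $m_r(f)$.

Let $w$ be subharmonic on $C_r\times\S$ with $0\le w\le H$, and put $\bar w=\sup_iw(\cdot,\cdot,i)$. For $z\in C_{r/2}\times\S$ and $v$ in the time interval of $D_r$, we have
\[
H-w(z)\ge\E_z(H-w)(Z_{v\wedge\tau_r})\ge\E_z[(H-\bar w)(v,X_v);\,v<\tau_r].
\]
Averaging over $v$ gives
\begin{equation}\label{growth}
\sup_{C_{r/2}\times\S}w\le H\Big(1-c_0\big(1-m_r(\bar w)/H\big)^\gamma\Big).
\end{equation}

Next, let $g$ be a standard Gaussian vector in $\R^n$, $n\ge2$. For a norm $\|\cdot\|$ on $\R^n$ define
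\[
\ell(\|\cdot\|)=\min_{|\det A|=1}\E\|Ag\|.
\]
The minimum is attained and positive, because $A\mapsto\E\|Ag\|$ is a norm on matrices. If $A$ is a minimizer, we call $G=Ag$ \emph{optimal} for $\|\cdot\|$. The functional $\ell$ is monotone and homogeneous, so any two norms satisfy
\begin{equation}\label{ratio}
\min_{u\ne0}\frac{\|u\|'}{\|u\|}\le\frac{\ell(\|\cdot\|')}{\ell(\|\cdot\|)}.
\end{equation}

\begin{lem}\label{l-gauss}
Let $G$ be optimal for $\|\cdot\|$, and let $\ell=\E\|G\|$.
\begin{itemize}
\item[$1^\circ$] If a seminorm $p\le\|\cdot\|$ vanishes at some nonzero vector, then $\E p(G)\le(1-\delta_n)\ell$, where $\delta_n=(1000\,n\log n)^{-1}$.
\item[$2^\circ$] If $f$ is linear and $|f|\le\|\cdot\|$, then $\E|f(G)|\le\eta_n\ell$, where $\eta_n$ depends only on $n$ and tends to $0$ as $n\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
After a linear change of variables, $G=g$. For a Euclidean unit vector $v$, write $g=g'+\xi v$ with $\xi=\langle g,v\rangle$, and set
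\[
\psi(t)=\E\|g'+tv\|-\E\|g'\|,\qquad\Delta(s)=\E\psi(s\xi).
\]
Both functions are even and convex and vanish at $0$, so they are nonnegative. Moreover $\Delta(1)=\ell-\E\|g'\|$. Jensen's inequality gives $\E\|g'+tv\|\ge|t|\|v\|$, and hence
\begin{equation}\label{psi}
\|v\|\,\E|\xi|\le\ell,\qquad |t|\|v\|-\ell\le\psi(t)\le|t|\|v\|.
\end{equation}
The map which stretches $v$ by $s>0$ and fixes $v^\perp$ has determinant $s$. Optimality therefore yields
\begin{equation}\label{opt}
\Delta(s)-\Delta(1)\ge(s^{1/n}-1)\ell\ge\frac{\ell\log s}{n}.
\end{equation}

$1^\circ$ Take $L^2=80\log n$ and $s=1+L^{-2}\le2$. On $[-L,L]$, the ratio of the density of $s\xi$ to that of $\xi$ is at most $e^{L^2(s-1)}=e$. By \eqref{psi},
\[
\E[\psi(s\xi);\,|s\xi|>L]\le2\|v\|\,\E[|\xi|;\,|\xi|>L/2]\le2\ell e^{-L^2/8}=2\ell n^{-10}.
\]
Since $\log s\ge1/(2L^2)$, we get from \eqref{opt}
\[
\frac{\ell}{160\,n\log n}\le\Delta(s)\le e\Delta(1)+2\ell n^{-10}.
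\]
As $640\log n\le n^9$, the last term is at most half of the left side. Thus $\Delta(1)\ge\delta_n\ell$. Now choose $v$ with $p(v)=0$. Then $\E p(g)=\E p(g')\le\ell-\Delta(1)$.

$2^\circ$ Convexity gives $\Delta(1/2)\le\Delta(1)/2$, so \eqref{opt} with $s=1/2$ implies $\Delta(1)\le2\ell/n$. By \eqref{psi}, $\psi(t)\ge\ell$ for $|t|\ge2\ell/\|v\|$. Hence $\p(|\xi|\ge2\ell/\|v\|)\le2/n$. Together with the first bound in \eqref{psi}, this shows that $\|v\|\le\eta_n\ell$ for all unit vectors $v$, with $\eta_n\to0$. Finally, write $f=a\langle v,\cdot\rangle$. Then $\E|f(g)|\le|a|=|f(v)|\le\|v\|$.
\end{proof}

The third lemma is a form of the classical maximal volume argument (cf. \cite{Pi,GT}).

\begin{lem}\label{l-int}
Let $(e_z)_{z\in E}$ be a bounded family of linear functionals on a normed space. Suppose that every $(n+1)$-dimensional subspace contains some $u\ne0$ with $\sup_z|e_z(u)|\le\veps\|u\|$. Then there exist $z_1,\ldots,z_n\in E$ and $w_k:E\to[-2,2]$ such that
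\[
\Big|e_z(u)-\sum_{k=1}^nw_k(z)e_{z_k}(u)\Big|\le2(n+1)^2\veps\|u\|\qquad\text{for all }u\text{ and }z.
\]
\end{lem}

\begin{proof}
Let $v_l$ be the supremum of $|\det(e_{z_k}(u_j))_{j,k\le l}|$ over $z_k\in E$ and $\|u_j\|\le1$, with $v_0=1$. Take the largest $l\le n$ with $v_l>0$, and choose such a matrix $A$ with $|\det A|\ge v_l/2$. Define $w_k(z)$ by
\[
\sum_{k\le l}w_k(z)e_{z_k}(u_j)=e_z(u_j),\qquad j\le l,
\]
and put $w_k=0$ for $k>l$. Cramer's rule gives $|w_k|\le2$.

Fix $z$ and $\|u\|\le1$, and let $\varrho=e_z(u)-\sum_kw_k(z)e_{z_k}(u)$. Adjoining $u_{l+1}=u$ and $z_{l+1}=z$ to $A$ gives a matrix $B$ with $\det B=\varrho\det A$. If $l<n$, then $\varrho=0$. Suppose $l=n$ and $\varrho\ne0$. Then $u_1,\ldots,u_{n+1}$ are independent, and the cofactor formula bounds the entries of $B^{-1}$ by $2/|\varrho|$. By hypothesis there is $a\in\R^{n+1}\setminus\{0\}$ with $|e_{z_k}(\sum_ja_ju_j)|\le\veps|a|_1$ for all $k$, where $|a|_1=\sum_j|a_j|$. Inverting $B$, we obtain $|a|_1\le(n+1)^2(2/|\varrho|)\,\veps|a|_1$, which is the claim.
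\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Identify the given space with $\R^{N+1}$, and put $\delta=\delta_{N+1}$. Let $r_j=2^{-j}R$ and $\|u\|_j=\sup_{C_{r_j}\times\S}|u|$, and choose $k$ with $r_{k+1}<r\le r_k$. If $\|\cdot\|_k$ is not a norm, then $1^\circ$ is trivial. Otherwise $\|\cdot\|_0,\ldots,\|\cdot\|_k$ are all norms, and we write $\ell_j=\ell(\|\cdot\|_j)$.

Fix $j<k$ and let $G$ be optimal for $\|\cdot\|_j$. For $(t,x)\in D_{r_j}$ consider the seminorm
\[
p_{t,x}(u)=\max_{i\in\S}|u(t,x,i)|\le\|u\|_j.
\]
It is the maximum of the moduli of $N$ linear functionals on a space of dimension $N+1$, so it vanishes at some nonzero vector. Define $\theta(u)=1-\int p_{t,x}(u)\,\d m_{r_j}/\|u\|_j$. Lemma \ref{l-gauss} and Fubini's theorem give
\[
\E\big[\|G\|_j\,\theta(G)\big]\ge\delta\ell_j.
\]
On the other hand, \eqref{growth} for $w=|u|$ says that $\|u\|_{j+1}\le\|u\|_j(1-c_0\theta(u)^\gamma)$. Using Jensen's inequality under the probability measure with density $\|G\|_j/\ell_j$, we get
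\[
\ell_{j+1}\le\E\|G\|_{j+1}\le\ell_j-c_0\E\big[\|G\|_j\,\theta(G)^\gamma\big]\le(1-c_0\delta^\gamma)\ell_j.
\]
Take $c=c_0\,2000^{-\gamma}$, so that $\alpha\le c_0\delta^\gamma\le1$. Then $\ell_k/\ell_0\le2^{-\alpha k}\le2(r/R)^\alpha$, and \eqref{ratio} proves $1^\circ$.

For $2^\circ$, apply Lemma \ref{l-int} to the space of all harmonic functions on $C_R\times\S$, with the supremum norm and the evaluations at the points of $C_r\times\S$. Then take $u=P_Tf$ with $|f|\le1$.
\end{proof}

\begin{cor}\label{c-liou}
Let $N<\infty$, $b=0$, and $K^{-1}I\le\sigma\sigma^*\le KI$ everywhere. Consider the functions on $[0,\infty)\times\R^d\times\S$ which are harmonic on every cylinder and satisfy $\sup_{C_R(0,0)\times\S}|u|=o(R^\alpha)$ as $R\to\infty$. They form a space of dimension at most $N$.
\end{cor}

\begin{proof}
Otherwise take a subspace of dimension $N+1$, and choose $r$ such that $\sup_{C_r\times\S}|u|$ is a norm on it. The growth condition holds uniformly on the unit sphere of this norm. For large $R$ this contradicts Theorem \ref{t-main}.
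\end{proof}

\begin{rem}\label{r-rank}
The rank in \eqref{1.3} is optimal: if all rates vanish, the $N$ regimes give mutually singular laws. The same obstruction occurs within one initial regime and an arbitrarily small ball. Take disjoint balls $B^1,\ldots,B^N$ inside it. For $j\ge2$ let $q_{1j}=M$ on $[s,s+M^{-1/2}]\times B^j$, and let the rates vanish otherwise. Started at time $s$ in regime $1$ from the center of $B^j$, the process ends in regime $j$ with probability tending to $1$ as $M\to\infty$. In particular, no strong Feller modulus is independent of the rates.
\end{rem}

The form of the exponent is also correct. It has to decay as a power of $N$, and this power has to grow with $K$. The reason is that $N$ regimes can imitate $N+1$ closed classes over polynomially many scales.

\begin{prop}\label{p-sharp}
For every $p>0$ there is $K$ such that, for infinitely many $N$, assertion $1^\circ$ of Theorem \ref{t-main} fails with $\alpha=N^{-p}$. The examples have $d=1$, $b=0$ and bounded rates.
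\end{prop}

\begin{proof}
\emph{Step 1: a diffusion which avoids a small box.} Fix an integer $\mu$ with $2\mu-1>4p$. Choose $0<\xi_0<\xi_1<\pi/2$ with $\xi_0\tan\xi_0\ge2\mu+2$. Let $\chi$ be smooth, odd, bounded and nondecreasing, with $\chi=\tan$ on $[0,\xi_1]$, and put $\bar\chi=\sup\chi$. Let $a:\R\to[\bar\chi^{-2},2\mu]$ be smooth and even, equal to $2\mu$ on $[0,\xi_0]$ and to $\bar\chi^{-2}$ on $[\xi_1,\infty)$. We have $\chi^2-\chi'=-1$ on $[0,\xi_1]$. Checking the three ranges of $|\xi|$ separately, we find
\[
\mu-\tfrac12\xi\chi+\tfrac12a(\chi^2-\chi')\le0.
\]
Put $\psi(\xi)=\exp(-\int_0^\xi\chi)$ and $\xi=(x-y)/\sqrt{T-t}$. The last inequality says that $\varphi=(T-t)^{-\mu}\psi(\xi)$ satisfies $\partial_t\varphi+\frac12a(\xi)\partial_x^2\varphi\le0$. Thus $\varphi(t,X_t)$ is a positive supermartingale for the driftless diffusion with $\sigma^2=a(\xi)$. If this diffusion starts no later than $T-1/2$, it hits the box
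\[
\{\veps^2\le T-t\le4\veps^2,\ |x-y|\le2\veps\}
\]
with probability at most $8^\mu\veps^{2\mu}/\psi(2)$.

\emph{Step 2: the coefficients.} For a large integer $n$ let $\veps=1/n$, $N=n^4$ and $J=n^{2\mu-1}$. Partition $[1,2)\times[-n,n)$ into the $N$ tiles $[t_l,t_l+\veps^2)\times[y_l-\veps,y_l+\veps)$. Enlarge each tile to $[t_l-\veps^2,t_l+2\veps^2]\times[y_l-2\veps,y_l+2\veps]$. Let $B_l$ and $\tilde B_l$ be the unions of the images of the $l$-th tile and of the $l$-th enlarged tile under the maps $(t,x)\mapsto(2^kt,2^{k/2}x)$, $0\le k<J$. For these $k$ define
\[
\sigma^2(t,x,l)=a\Big(\frac{x-2^{k/2}y_l}{\sqrt{2^k(t_l+3\veps^2)-t}}\Big)\quad\text{if }\ 2^{k-1}<\frac{t}{t_l+2\veps^2}\le2^k,
\]
and put $\sigma^2(t,x,l)=1$ at all other times. Let $q_{jl}=M\one_{\tilde B_j\cap B_l}$ for $j\ne l$. With $T_*=2^J$, consider the disjoint sets
\[
A_0=\{(x,j):(T_*,x)\in\tilde B_j\},\qquad A_l=\{(x,l):(T_*,x)\notin\tilde B_l\},\quad1\le l\le N.
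\]

\emph{Step 3: $N+1$ almost closed classes.} Start from $z_l=(0,0,l)$. No switch occurs before the path hits $\tilde B_l$. By Step 1 and scaling, it ever does so with probability at most $C(\mu)J\veps^{2\mu}=C(\mu)/n$. Hence $P_{T_*}(z_l,A_l)\ge3/4$ for large $n$ and every $M$.

Now start from $z_0=(1,0,l_0)$, where $(1,0)\in B_{l_0}$. By the exponential martingale inequality, $(t,X_t)$ leaves $\bigcup_lB_l$ before $T_*$ with probability at most $2Je^{-n^2/(8\mu)}$. This is at most $1/8$ for large $n$. Realize the switching with a Poisson clock of rate $M$: at a ring, set $\La_t=l$ if $(t,X_t)\in\tilde B_{\La_{t-}}\cap B_l$. Since $\sigma$ is bounded, the laws of $X$ are tight uniformly in $M$. So for large $M$, with probability at least $7/8$, the path $(t,X_t)$ moves by less than $\veps^2$ on each of the intervals into which the rings cut $[1,T_*]$.

The set $\tilde B_l$ contains the $\veps^2$-neighborhood of $B_l$. On both good events, induction shows that $(t,X_t)\in B_{\La_t}$ at every ring and $(t,X_t)\in\tilde B_{\La_t}$ throughout $[1,T_*]$. Hence $P_{T_*}(z_0,A_0)\ge3/4$.

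Finally let $u=\sum_{l=0}^Nc_lP_{T_*}(\cdot,A_l)$. Then $|u|\le\max|c_l|$ everywhere, and $|u(z_l)|\ge\frac12\max|c_l|$ for a maximizing index $l$. These functions form an $(N+1)$-dimensional space of harmonic functions on $C_R(0,0)\times\S$, where $2R^2=T_*$, and every $z_l$ lies in $C_1(0,0)\times\S$. Assertion $1^\circ$ with $r=1$ forces $R^\alpha\le4$, that is, $\alpha\le4/(J-1)$. For large $n$ this is smaller than $N^{-p}$.
\end{proof}

\section{Finite-rank estimates in an infinite state space}

In this section we allow $N=\infty$ and prove an estimate for all starting points at once. We use the following assumptions, with a constant $K\ge1$.
\begin{itemize}
\item[(A1)] $K^{-1}I\le\sigma\sigma^*\le KI$ everywhere.
\item[(A2)] One of the following holds everywhere:
\begin{itemize}
\item[(a)] $|b|\le K/\sqrt t$, in which case we put $\rho(t)=\sqrt t$;
\item[(b)] $\langle x,b\rangle\le K-|x|^2/K$ and $|b|\le K(1+|x|)^K$, in which case we put $\rho(t)=1$.
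\end{itemize}
\item[(A3)] There is $V:\S\to[1,\infty)$ with finite sublevel sets such that
\[
\sum_{j\ne i}q_{ij}(t,x)(V_j-V_i)\le K-V_i/K\qquad\text{for all }t,x,i.
\]
\end{itemize}
For $N<\infty$, (A3) holds for all rates with $V=1$. For $N=\infty$ some condition of this kind is needed, as the case of vanishing rates shows. Note that (A3) does not bound the $q_i$. Put $U(t,x,i)=V_i+|x|^2/\rho(t)^2$.

\begin{thm}\label{t-inf}
Assume (A1)--(A3). There are an integer $n_0$ and constants $\alpha,C>0$, depending only on $d$, $K$, $N$ and $V$, with the following property. For $1\le s\le T$ there exist points $z_k$ and real functions $w_k$ on $\{s\}\times\R^d\times\S$ such that, for all $z$ in this set,
\[
\Big\|P_T(z,\cdot)-\sum_{k=1}^{n_0}w_k(z)P_T(z_k,\cdot)\Big\|_{\rm var}\le C\,U(z)\exp\Big(-\alpha\int_s^T\frac{\d t}{\rho(t)^2}\Big).
\]
If $N<\infty$, one can take $n_0=N$.
\end{thm}

The last factor equals $(s/T)^\alpha$ in case (a) and $e^{-\alpha(T-s)}$ in case (b).

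\begin{proof}
We combine Lemma \ref{l-gauss} with the slightly weighted supremum norms of Hairer and Mattingly \cite{HM}.

Let $z=(t,x,i)$ and $v\ge t\ge1$. It\^o's formula and localization give $\E_zV_{\La_v}\le e^{-(v-t)/K}V_i+K^2$. They also give $\E_z|X_v|^2\le2|x|^2+Cv$ in case (a), and $\E_z|X_v|^2\le e^{-2(v-t)/K}|x|^2+C$ in case (b). Hence there are $B,L_0\ge1$, depending only on $d$ and $K$, such that
\begin{equation}\label{lyap}
\E_zV_{\La_v}\le V_i+B,\qquad \E_zU(Z_v)\le\tfrac12U(z)+B\quad\text{if }v\ge t+L_0\rho(t)^2,
\end{equation}
where the first bound holds for all $v\ge t$.

\emph{Step 1: choice of constants.} Let $\delta=\delta_{N+1}$ if $N<\infty$, and $\delta=1/2$ otherwise. Put $A=32B/\delta$ and $L=\max\{L_0,8A\}$, and define
\[
t_0=s,\qquad t_{k+1}=t_k+L\rho(t_k)^2,\qquad R_k=\sqrt{L/2}\,\rho(t_k).
\]
The cylinders $C_{R_k}(t_k,0)$ satisfy (E) with a constant depending only on $K$ and $L$. Let $c_0,\gamma$ be the corresponding constants of Lemma \ref{l-kry}, and put $c_1=\frac12c_0(\delta/2)^\gamma$ and $\veps=c_1/A$. If $N<\infty$, let $F=\S$ and $n=N+1$. Otherwise let $F=\{i:V_i\le(A+B)/c_1\}$, and choose $n\ge2$ with $|F|\eta_n\le1/2$. For bounded Borel $f$ and $t_k\le T$ define
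\[
\|f\|_k=\sup_{x,i}\frac{|P_Tf(t_k,x,i)|}{1+\veps U(t_k,x,i)}.
\]

\emph{Step 2: one time step.} Suppose $t_{k+1}\le T$. Let $u=P_Tf$ and $\varphi(z)=1+\veps\E_zU(Z_{t_{k+1}})$. Then $|u|\le\|f\|_{k+1}\varphi$ up to time $t_{k+1}$. For $(t,x)\in D_{R_k}(t_k,0)$ set
\[
p_{t,x}(f)=\max_{i\in F}\frac{|u(t,x,i)|}{\varphi(t,x,i)},\qquad\theta(f)=1-\frac{\int p_{t,x}(f)\,\d m_{R_k}}{\|f\|_{k+1}}\in[0,1].
\]
We claim that
\begin{equation}\label{step}
\|f\|_k\le(1+\veps B)\|f\|_{k+1},\qquad\text{and}\qquad\|f\|_k\le\big(1-\tfrac{\veps A}8\big)\|f\|_{k+1}\ \text{ if }\theta(f)\ge\tfrac\delta2.
\end{equation}
Normalize $\|f\|_{k+1}=1$ and let $z=(t_k,x,i)$. By \eqref{lyap}, $\varphi(z)\le1+\veps B+\veps U(z)/2$, which gives the first bound. If $U(z)\ge A$, then $A\ge4B$ and $\veps A\le1$ imply
\[
\frac{|u(z)|}{1+\veps U(z)}\le1-\frac{\veps U(z)}{4(1+\veps U(z))}\le1-\frac{\veps A}8.
\]
If $U(z)<A$, then $|x|\le R_k/2$, and $\p_z(\La_v\notin F)\le c_1$ by \eqref{lyap}. Since $\varphi\ge1$, for $v$ in the time interval of $D_{R_k}$ we have
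\[
\varphi(z)-|u(z)|\ge\E_z(\varphi-|u|)(Z_v)\ge\E_z\big[1-p_{v,X_v}(f);\,v<\tau_{R_k}\big]-c_1.
\]
Average over $v$ and apply Lemma \ref{l-kry}. If $\theta(f)\ge\delta/2$, we get $\varphi(z)-|u(z)|\ge c_1=\veps A$, and so $|u(z)|\le1-\veps A/4$. This proves \eqref{step}.

\emph{Step 3: iteration.} Let $k_*$ be the last index with $t_{k_*}\le T$. We show that every $n$-dimensional space of bounded Borel functions contains some $f\ne0$ with
\begin{equation}\label{small}
\|f\|_0\le(1-\veps B)^{k_*}\sup|f|.
\end{equation}
We may assume that $\|\cdot\|_0$ is a norm on this space. By \eqref{step}, so is each $\|\cdot\|_k$; put $\ell_k=\ell(\|\cdot\|_k)$. Let $G$ be optimal for $\|\cdot\|_{k+1}$. Then $\E p_{t,x}(G)\le(1-\delta)\ell_{k+1}$, by part $1^\circ$ of Lemma \ref{l-gauss} if $N<\infty$ and by part $2^\circ$ if $N=\infty$. Under the probability measure with density $\|G\|_{k+1}/\ell_{k+1}$, the variable $\theta(G)$ therefore has mean at least $\delta$. So it is at least $\delta/2$ with probability at least $\delta/2$, and \eqref{step} yields
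\[
\ell_k\le\E\|G\|_k\le\Big(1+\veps B-\frac\delta2\cdot\frac{\veps A}8\Big)\ell_{k+1}=(1-\veps B)\ell_{k+1}.
\]
Now \eqref{small} follows from \eqref{ratio} and $\|f\|_{k_*}\le\sup|f|$.

Apply Lemma \ref{l-int} with rank $n_0=n-1$ to the functionals $e_z(f)=P_Tf(z)/(1+\veps U(z))$. Since $1+\veps U\le2U$ and $L(k_*+1)\ge\int_s^T\rho^{-2}\d t$, the theorem follows.
\end{proof}

\section{Successful couplings}

In this section we study the long time behavior for $N\le\infty$. We say that the RSDP \emph{has successful couplings} if, for all $z$ and $z'$, there is a coupling of $\p_z$ and $\p_{z'}$ under which the two paths almost surely coincide from some time on. The coupling need not be Markovian. A \emph{bounded harmonic function} will now mean a bounded Borel function $h$ on $[0,\infty)\times\R^d\times\S$ such that $h(z)=\E_zh(Z_v)$ for all $z=(t,x,i)$ and $v\ge t$.

The diffusion part only needs to be nondegenerate on a sequence of cylinders:
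\begin{itemize}
\item[(H)] There are $p_0>0$ and cylinders $C_{R_k}(t_k,y_k)$ with $t_k\to\infty$, satisfying (E) with the same $K$, such that $\liminf_k\p_z(|X_{t_k}-y_k|\le R_k/2)>p_0$ for every $z$.
\end{itemize}
By the second moment bounds of Section 3, (A1) and (A2) imply (H), with $t_k=k$, $y_k=0$ and $R_k$ a large multiple of $\rho(k)$. Write $m^k$ for the normalized Lebesgue measure on $D^k=D_{R_k}(t_k,y_k)$. For $F\subset\S$ put
\[
\omega(F)=\Big(\frac1{p_0c_0}\sup_z\limsup_{t\to\infty}\p_z(\La_t\notin F)\Big)^{1/\gamma}.
\]
Then $\omega(\S)=0$. Under (A3), $\omega(F)$ is arbitrarily small for suitable finite $F$.

\begin{thm}\label{t-tail}
Assume (H), and suppose that $\omega(F)<1$ for some finite $F$. Then the space of bounded harmonic functions has dimension $n\le|F|/(1-\omega(F))$. In particular, if $N<\infty$ then $n\le N$ for arbitrary rates. This space has a basis $h_1,\ldots,h_n\ge0$ with $\sum_ah_a=1$, and there are probability measures $\nu_a(T)$ such that
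\[
\lim_{T\to\infty}\Big\|P_T(z,\cdot)-\sum_{a=1}^nh_a(z)\nu_a(T)\Big\|_{\rm var}=0\qquad\text{for every }z.
\]
\end{thm}

To describe when $n=1$, we measure how well different regimes can be coupled when they start from the same position:
\[
\kappa_F(t,x)=1-\frac12\sup_{i,j\in F}\lim_{T\to\infty}\big\|P_T((t,x,i),\cdot)-P_T((t,x,j),\cdot)\big\|_{\rm var}.
\]

\begin{thm}\label{t-coup}
Assume (H). For any $N\le\infty$ and arbitrary rates, the following are equivalent.
\begin{itemize}
\item[$1^\circ$] The RSDP has successful couplings.
\item[$2^\circ$] Every bounded harmonic function is constant.
\item[$3^\circ$] $\limsup_km^k(\kappa_\S>\eta)>0$ for some $\eta>0$.
\end{itemize}
\end{thm}

Thus the positions never need to be coupled separately. It is enough to couple the regimes from a common position, with some fixed positive probability, on a set of positive upper density. Both theorems follow from the next lemma.

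\begin{lem}\label{l-dens}
Assume (H). If $h\ge0$ is bounded harmonic and $\sup h=1$, then
\[
\limsup_{k\to\infty}m^k\Big(\sup_{i\in F}h(\cdot,\cdot,i)<1-\eta\Big)\le\omega(F)\qquad\text{for all }F\subset\S,\ \eta>0.
\]
\end{lem}

\begin{proof}
Let $A_k\subset D^k$ be the set in question, and fix $z$. Use the Markov property at $t_k$ and Lemma \ref{l-kry}. For large $k$, the average of $\p_z((v,X_v)\in A_k)$ over the time interval of $D^k$ is at least $p_0c_0m^k(A_k)^\gamma$. On the event $(v,X_v)\in A_k$, either $\La_v\notin F$ or $1-h(Z_v)>\eta$. The latter has probability at most $(1-h(z))/\eta$. Let $k\to\infty$, and then let $h(z)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tail}]
Let $\mathcal T=\bigcap_T\sigma(Z_v:v\ge T)$ on the path space. Call $B\in\mathcal T$ null if $\p_z(B)=0$ for all $z$. The function $h_B(z)=\p_z(B)$ is bounded harmonic. By L\'evy's zero-one law, $h_B(Z_k)\to\one_B$ almost surely along the integers. So $\sup h_B=1$ unless $B$ is null.

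Let $B_1,\ldots,B_n\in\mathcal T$ be disjoint and not null, and put $h_a=h_{B_a}$. Since $\sum_ah_a\le1$, each point $(t,x)$ belongs to at most $|F|$ of the sets $\{\max_{i\in F}h_a(\cdot,\cdot,i)\ge2/3\}$. Integrating with respect to $m^k$ and using Lemma \ref{l-dens}, we get $n(1-\omega(F))\le|F|$.

Take such a family with $n$ maximal. Its union has null complement, so $\sum_ah_a=1$. No $B_a$ splits into two tail events that are not null. Hence every bounded tail variable is constant on each $B_a$ outside a null event. A bounded harmonic $h$ satisfies $h(z)=\E_z\limsup_kh(Z_k)$, and so it is a linear combination of the $h_a$. These functions are independent, because each has supremum $1$ and their sum is $1$.

Choose $z_a$ with $h_a(z_a)>0$, and let $\p^a=\p_{z_a}(\cdot\,|B_a)$. The measures $\p_z$ and $\sum_ah_a(z)\p^a$ agree on $\mathcal T$. By reverse martingale convergence, their variation distance on $\sigma(Z_v:v\ge T)$ tends to $0$. We take for $\nu_a(T)$ the law of $(X_T,\La_T)$ under $\p^a$.
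\end{proof}

\begin{proof}[Proof of Theorem \ref{t-coup}]
If $1^\circ$ holds, then $\kappa_\S=1$, which gives $3^\circ$. If $2^\circ$ holds, then all $\p_z$ agree on $\mathcal T$. Two laws on the space of c\`adl\`ag paths which agree on the tail $\sigma$-field admit a successful coupling \cite[Chapter 4]{Th}. This gives $1^\circ$.

Suppose that $2^\circ$ fails, and take a bounded harmonic $h$ with infimum $0$ and supremum $1$. At a point $(t,x)$ where $\sup_{i\in F}h$ and $\sup_{i\in F}(1-h)$ are both at least $1-\eta/2$, we have $\kappa_F\le\eta$. Applying Lemma \ref{l-dens} to $h$ and $1-h$, we obtain
\begin{equation}\label{kappa}
\limsup_km^k(\kappa_F>\eta)\le2\omega(F)\qquad\text{for all }F\subset\S,\ \eta>0.
\end{equation}
With $F=\S$, this shows that $3^\circ$ fails.
\end{proof}

The following consequence applies, for example, to birth-death rates of the kind considered in \cite{Sh}, with no continuity in $(t,x)$.

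\begin{cor}
Assume (A1)--(A3). Suppose that each $q_i$ is bounded, and that regime $1$ can be reached from every regime along edges $(i,j)$ with $\inf_{t,x}q_{ij}>0$. Then the RSDP has successful couplings.
\end{cor}

\begin{proof}
Choose a finite $F$ with $\omega(F)<1/2$. By \eqref{kappa}, it suffices to bound $\kappa_F$ away from $0$ on $\bigcup_kD^k$. For $(t,x)$ in this set, the cylinders $C_1(t,x)$ satisfy (E) with a common constant. Let $c_0',\gamma'$ be the corresponding constants of Lemma \ref{l-kry}.

For $i\in F$, fix a simple path of admissible edges from $i$ to $1$. By Girsanov's theorem for counting processes, change the rates during $[t,t+2]$ to $M$ on these edges and to $0$ on all others. The density of the new measure with respect to $\p_{(t,x,i)}$ is bounded by some $C_F$ independent of $(t,x)$. Indeed, it vanishes after a jump off the path, and the original rates along the path are bounded above and below. The equation \eqref{1.1} is unchanged. Fix $M$ so large that, under each new measure, $\La_{t+1}\ne1$ has probability at most $c_1=c_0'2^{-\gamma'-1}$.

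Let $u=P_Tf$ with $0\le f\le1$ and $T\ge t+2$. Suppose that the mean of $u(\cdot,\cdot,1)$ over $D_1(t,x)$ is at least $1/2$. Average $u(t,x,i)=\E_{(t,x,i)}u(Z_v)$ over $v$, and apply Lemma \ref{l-kry} under the new measure. This gives $u(t,x,i)\ge c_1/C_F$ for all $i\in F$. If the mean is less than $1/2$, the same bound holds for $1-u$. Hence $\kappa_F(t,x)\ge c_1/C_F$.
\end{proof}

We now give an explicit criterion which needs neither an upper bound on the rates nor a Lyapunov function. It involves the Dobrushin coefficient
\[
\beta(t,x)=\inf_{i\ne j}\Big(q_{ij}+q_{ji}+\sum_{l\ne i,j}q_{il}\wedge q_{jl}\Big)(t,x).
\]

\begin{thm}\label{t-dob}
Let $2\le N\le\infty$, let $r_k=2^kr$, and assume (E) on $C_{r_n}$. Suppose that the numbers $\beta_k\in[0,1]$ satisfy $m_{r_k}(r_k^2\beta\ge\beta_k)\ge1/2$. There is $c=c(d,K)\in(0,1)$ such that, for $z,z'\in C_r\times\S$ and $T\ge s+2r_n^2$,
\[
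\|P_T(z,\cdot)-P_T(z',\cdot)\|_{\rm var}\le2\exp\Big(-c\sum_{k=1}^n\beta_k\Big).
\]
In particular, if (E) and $\beta\ge\beta_0>0$ hold on $C_R$ and $T\ge s+2R^2$, then this distance is at most $4\big((r+\beta_0^{-1/2})/R\big)^c$.
\end{thm}

By Theorem \ref{t-coup}, the RSDP therefore has successful couplings if $b=0$, (A1) holds, and $\sum_k\beta_k=\infty$ for the cylinders $C_{2^k}(0,0)$. Since harmonic functions are only assumed to be Borel, we first record their behavior along paths.

\begin{lem}\label{l-path}
Let $u$ be harmonic on $C_r\times\S$, and let $z=(t,x,i)\in C_r\times\S$. Under $\p_z$, the process $M_v=u(Z_{v\wedge\tau_r})$ is a c\`adl\`ag martingale, and $M_{v-}=u(Z_{v-})$ for $t<v\le\tau_r$. With $\Gamma(v,x,i)=\sum_{j\ne i}q_{ij}(v,x)(u(v,x,j)-u(v,x,i))^2$, we have
\begin{equation}\label{gamma}
\E_z\int_t^{\tau_r}\Gamma(Z_v)\d v\le\mathrm{Var}_z\,u(Z_{\tau_r}).
\end{equation}
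\end{lem}

\begin{proof}
The process $M$ is bounded and optional, and it has the same expectation at all stopping times. Hence $M_\tau=\E_z[M_\infty|\mathcal F_\tau]$ for every stopping time $\tau$. By the optional section theorem, $M$ is indistinguishable from a c\`adl\`ag martingale.

The jumps of $\La$ have a continuous compensator, so $Z$ almost surely does not jump at a predictable time $\tau$. Thus $M_\tau$ is $\mathcal F_{\tau-}$-measurable, and $M_{\tau-}=M_\tau=u(Z_{\tau-})$ on $\{t<\tau\le\tau_r\}$. The predictable section theorem gives the formula for $M_{v-}$. By \eqref{1.2}, the left side of \eqref{gamma} equals $\E_z\sum_v(M_v-M_{v-})^2$, which is at most the expected quadratic variation of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dob}]
Write $R=r_k$, and let $0\le u\le1$ be harmonic on $C_R\times\S$. We show that $\osc_{C_{R/2}\times\S}u\le1-c\beta_k$. Define on $C_R$
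\[
\Phi=\inf_i\,(1-u+R^2\Gamma)(\cdot,\cdot,i),\qquad\Phi'=\inf_j\,(u+R^2\Gamma)(\cdot,\cdot,j).
\]
Fix $(t,x)$ and $i,j$, and put $a=u(t,x,i)-u(t,x,j)$. The definition of $\beta$ gives $\Gamma(t,x,i)+\Gamma(t,x,j)\ge\beta a^2/2$. Hence
\[
\Phi+\Phi'\ge\inf_{a\le1}\big(1-a+\tfrac12R^2\beta a^2\big)\ge\tfrac18\min\{1,R^2\beta\}.
\]
So one of the sets $\{\Phi\ge\beta_k/16\}$ and $\{\Phi'\ge\beta_k/16\}$ has $m_R$-measure at least $1/4$. Replacing $u$ by $1-u$ if necessary, assume it is the first.

Let $z=(t,x,i)\in C_{R/2}\times\S$. We have $\E_z\int_t^{\tau_R}(1-u)(Z_v)\d v\le2R^2(1-u(z))$, and the right side of \eqref{gamma} is at most $1-u(z)$. Together with Lemma \ref{l-kry}, this gives
\[
3R^2(1-u(z))\ge\E_z\int_t^{\tau_R}\Phi(v,X_v)\d v\ge\frac{\beta_k}{16}\cdot\frac{R^2}2\,c_04^{-\gamma}.
\]
The oscillation bound follows with $c=c_04^{-\gamma}/96$. Iterating it for $u=P_Tf$ proves the first assertion. For the second, replace $r$ by $r+\beta_0^{-1/2}$, take all $\beta_k=1$, and take the largest $n$ with $r_n\le R$. If there is no such $n$, the bound is trivial.
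\end{proof}

\begin{rem}
The criterion is sharp in two respects. First, let $N=2$ and $q_{12}=q_{21}=\beta(t)/2$ with $\beta$ nonincreasing. The criterion then reads $\int^\infty\beta(t)\d t=\infty$. If the integral converges, a process started late enough never switches with probability more than $1/2$, so coupling fails.

Second, let $(q^0_{ij})$ be constant rates on a finite set with Dobrushin coefficient $0$. Then the bounds $q_{ij}\ge q_{ij}^0$ do not imply successful coupling, even if $q^0$ is irreducible. Indeed, there are regimes $i\ne j$ which are not joined by an edge and whose sets of successors $O_i,O_j$ are disjoint. Add $t^2$ to the rates from $O_i$ to $i$ and from $O_j$ to $j$. Started from $i$ at time $s$, the regime ever leaves $\{i\}\cup O_i$ with probability $O(1/s)$, and likewise for $j$.
\end{rem}

\section{Harnack inequalities}

In this section we compare the values of a nonnegative harmonic function at different positions and in different regimes. Fix $C_r=C_r(s,y)$, and let
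\[
C_r^+=[s+\tfrac32r^2,s+\tfrac74r^2]\times\bar B_{r/2}(y).
\]

\begin{thm}\label{t-har}
Assume (E) on $C_r$, and let $0<\lambda\le1$.
\begin{itemize}
\item[$1^\circ$] Let $N<\infty$, and suppose $q_{ij}\ge\lambda r^{-2}$ on $C_r$ for all $i\ne j$. Then every harmonic $u\ge0$ on $C_r\times\S$ satisfies
\[
\sup_{C_r^+\times\S}u\le\frac C\lambda\,\inf_{C_{r/2}\times\S}u,
\]
where $C$ depends only on $d$ and $K$.
\item[$2^\circ$] Let $N\le\infty$. Suppose that for some $V:\S\to[1,\infty)$ and $\mu>0$ we have, on $C_r$,
\[
\sum_{j\ne i}q_{ij}(V_j-V_i)\le Kr^{-2}V_i,\qquad q_{ij}\ge\lambda r^{-2}V_j^{-\mu}\quad(i\ne j).
\]
Let $p>1+\mu$ and $T\ge s+2r^2$. Then for all $z\in C_{r/2}\times\S$, $z'=(t',x',i')\in C_r^+\times\S$ and Borel $f\ge0$,
\[
\big(P_Tf(z')\big)^p\le\big(CV_{i'}/\lambda\big)^p\,P_Tf^p(z),
\]
where $C$ depends only on $d$, $K$, $\mu$ and $p$.
\end{itemize}
\end{thm}

Both parts come from the following lemma.

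\begin{lem}\label{l-har}
Assume (E) on $C_r$. Let $F\subset\S$ and $0<\lambda\le1$, and suppose $q_{ij}\ge\lambda r^{-2}$ on $C_r$ for all $j\in F$ and $i\ne j$. Let $u\ge0$ be harmonic and $w$ subharmonic on $C_r\times\S$, with $0\le w\le u\one_{\{i\in F\}}$. Then
\[
\sup_{C_r^+\times\S}w\le C(d,K)\,u(z)/\lambda\qquad\text{for all }z\in C_{r/2}\times\S.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\bar w=\sup_iw(\cdot,\cdot,i)$ and $z=(t,x,i)$. For $a>0$ put $A=\{\bar w>a\}\cap D_r$ and
\[
\tau=\inf\{v\ge t:u(Z_{v\wedge\tau_r})>a\}\wedge\tau_r.
\]
By Lemma \ref{l-path} and Doob's inequality, the event $\Omega_a=\{\sup_{v\le\tau_r}u(Z_v)>a\}$ has probability at most $u(z)/a$.

Count the switches during $(t,\tau]$ which lead to a state with $u>a$. Their number is at most $\one_{\Omega_a}$. If $v<\tau$ and $(v,X_v)\in A$, then some $j\in F$ satisfies $u(v,X_v,j)>a\ge u(Z_v)$. At such times these switches have intensity at least $\lambda r^{-2}$. Hence
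\[
\lambda r^{-2}\,\E_z\int_t^\tau\one_A(v,X_v)\d v\le\p_z(\Omega_a).
\]
Moreover, $\tau_r-\tau\le2r^2\one_{\Omega_a}$. Combining these bounds with Lemma \ref{l-kry}, we get
\begin{equation}\label{weak}
a\,m_r(\bar w>a)^\gamma\le\frac{6u(z)}{c_0\lambda}\qquad\text{for all }a>0.
\end{equation}

\emph{Step 2.} We pass from \eqref{weak} to a pointwise bound by the usual argument of Landis and of \cite{KS}. For $(v,\xi)\in D_r$, let $\varrho(v,\xi)\ge0$ be the largest number with $C_{\varrho r}(v,\xi)\subset D_r$. Put $e=\gamma(d+2)$ and $H=\sup_{D_r}\varrho^e\bar w$, and assume $H>0$. Choose $\eta\in(0,1)$ with $(1-\eta)^{e+1}>1-c_04^{-\gamma}$. Take a point $(v_0,\xi_0)$ at which the values $\varrho_0$ and $w_0$ of $\varrho$ and $\bar w$ satisfy $\varrho_0^ew_0\ge(1-\eta)H$.

On $C_{\eta\varrho_0r}(v_0,\xi_0)$ we have $\varrho\ge(1-\eta)\varrho_0$, and so $\bar w\le H':=(1-\eta)^{-e-1}w_0$ there. If $\bar w\le H'/2$ held on half of $D_{\eta\varrho_0r}(v_0,\xi_0)$, then \eqref{growth} would give $w_0\le H'(1-c_04^{-\gamma})<w_0$. Therefore
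\[
m_r(\bar w>w_0/2)\ge\tfrac12(\eta\varrho_0)^{d+2}.
\]
Now \eqref{weak} with $a=w_0/2$ gives $\varrho_0^ew_0\le Cu(z)/\lambda$. Thus $H\le Cu(z)/\lambda$, with a larger $C$. It remains to note that $\varrho\ge1/3$ on $C_r^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-har}]
$1^\circ$ Take $F=\S$ and $w=u$ in Lemma \ref{l-har}.

$2^\circ$ Let $u=P_T(\cdot,A)$ for a Borel set $A$, and let $0<\veps\le1$. Put $\hat V(t,i)=e^{K(s+2r^2-t)/r^2}V_i$. Until $\tau_r$, the process $\hat V(v,\La_v)$ is a nonnegative local supermartingale, and hence a supermartingale. So $w=(u-\veps\hat V)^+$ is subharmonic. It vanishes for regimes outside $F=\{j:V_j<1/\veps\}$. Lemma \ref{l-har}, with $\lambda\veps^\mu$ in place of $\lambda$, gives
\[
u(z')\le\frac{C\,u(z)}{\lambda\veps^\mu}+e^{2K}\veps V_{i'}.
\]
Take $\veps=u(z)^{1/(1+\mu)}$, or let $\veps\to0$ if $u(z)=0$. We obtain
\[
P_T(z',A)\le(CV_{i'}/\lambda)\,P_T(z,A)^{1/(1+\mu)}.
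\]
If $P_Tf^p(z)\le1$, then $P_T(z,\{f>a\})\le1\wedge a^{-p}$, and so
\[
P_Tf(z')\le\frac{CV_{i'}}\lambda\int_0^\infty\big(1\wedge a^{-p/(1+\mu)}\big)\d a.
\]
The integral is finite because $p>1+\mu$. The general case follows by homogeneity.
\end{proof}

\begin{rem}
Without an upper bound on the rates, the lower bound in $1^\circ$ cannot be dropped for even one pair, so irreducibility is not enough. Let $N\ge3$, $r=1$, $q_{12}=0$, $q_{l1}=M$ for $l\ge3$, and let all other rates equal $1$. For $u=P_{s+2}(\cdot,\R^d\times\{2\})$ we have $u(\cdot,\cdot,2)\ge e^{-2N}$, while $u(\cdot,\cdot,1)\to0$ as $M\to\infty$.

The inequalities of Theorem \ref{t-har} have a time lag, and their constants depend on $d$. They are thus of a different kind from the dimension-free inequality proved in \cite{Sh} for state-independent switching, and we make no claim about a dimension-free version.
\end{rem}

\end{document}
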